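\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{cited}{Theorem}
\renewcommand{\thecited}{\Alph{cited}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Prime circles exist for every even order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Filz conjectured in 1982 that, for every $n$, the numbers $1,\dots,2n$ can be
arranged in a circle so that any two adjacent numbers have a prime sum. She
recently proved this for all sufficiently large $n$, with an ineffective
threshold. We prove the conjecture for every $n$. More generally, for every
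$m\ge2$ and every odd $u$ with $1\le u<m$, the numbers $1,\dots,m$ can be
arranged in a row that starts with $u$, ends with $m$, and has all adjacent
sums prime. The case $u=1$ shows that every row of Kenney's prime pyramid
exists. The proof is constructive.
\end{abstract}

\maketitle

\section{Introduction}

For integers $a\le b$, write $[a,b]=\{a,a+1,\dots,b\}$. For $1\le a\le b$, let
$G[a,b]$ be the graph on $[a,b]$ in which two distinct numbers are adjacent if
their sum is prime. Put $G_m=G[1,m]$. Adjacent vertices always have opposite
parity.

A \emph{prime circle of order $2n$} is a circular ordering of $1,\dots,2n$ in
which all adjacent sums are prime. For $n\ge2$ this is a Hamilton cycle of
$G_{2n}$. Filz \cite{Filz} conjectured that a prime circle of order $2n$ exists
for every $n\ge1$; see also Guy \cite[C1]{Guy}. A companion problem, recorded
in the same place, is Kenney's \emph{prime pyramid} \cite{Kenney}. Its $m$th
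row is required to be a Hamilton path of $G_m$ from $1$ to $m$.

\subsection*{Previous results}
Greenfield and Greenfield \cite{GG} deduced from Bertrand's postulate that
$G_{2n}$ has a perfect matching. Chen, Fu and Guo \cite{CFG} proved that
$G_{2n}$ is Hamiltonian if there are primes $p_1<p_2\le2n$ such that $2n+p_1$
and $2n+p_2$ are prime and $\gcd((p_2-p_1)/2,n)=1$. Using bounded gaps between
primes, they obtained prime circles of infinitely many orders. Shang, Li and
Zhang \cite{SLZ} proved an infinite version of the conjecture.

The best result known to us is due to Y.-F.~She \cite[Theorem~1.1]{She}: there
is an $n_0$ such that $G_{2n}$ is Hamiltonian for all $n\ge n_0$. That proof
combines robust expansion with an ineffective uniformity estimate for the von
Mangoldt function, and it gives no value for $n_0$.

\subsection*{New results}
We remove the threshold altogether, and we also prescribe endpoints.

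\begin{theorem}\label{thm:main}
For every integer $m\ge2$ and every odd $u$ with $1\le u<m$, the graph $G_m$
has a Hamilton path from $u$ to $m$.
\end{theorem}

Parities alternate along a path, so a Hamilton path of $G_m$ that ends at $m$
must start at an odd number. Thus Theorem~\ref{thm:main} determines exactly
which vertices are joined to $m$ by a Hamilton path.

\begin{corollary}[Filz's conjecture]\label{cor:filz}
A prime circle of order $2n$ exists for every $n\ge1$. For $n\ge2$, every edge
of $G_{2n}$ at the vertex $2n$ lies on a Hamilton cycle.
\end{corollary}

\begin{proof}
For $n=1$ take $(1,2)$. Let $n\ge2$. By Bertrand's postulate there is a prime
strictly between $2n$ and $4n$, so $2n$ has a neighbour in $G_{2n}$. Any such
neighbour $u$ is odd. The edge $\{u,2n\}$ closes the path given by
Theorem~\ref{thm:main} into a Hamilton cycle.
\end{proof}

Taking $u=1$ settles the companion problem.

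\begin{corollary}[Prime pyramid]
For every $m\ge2$, the numbers $1,\dots,m$ can be arranged in a row that starts
with $1$, ends with $m$, and has all adjacent sums prime.
\end{corollary}

\subsection*{Results used}
Besides Bertrand's postulate we use two published theorems. Let
$\theta(Y;d,b)$ be the sum of $\log\ell$ over the primes $\ell\le Y$ with
$\ell\equiv b\pmod d$, and let $\varphi$ be Euler's function.

\begin{cited}[Nagura \cite{Nagura}]\label{thm:nagura}
For every integer $w\ge25$ there is a prime $\ell$ with $w<\ell<6w/5$.
\end{cited}

\begin{cited}[{Bennett, Martin, O'Bryant and Rechnitzer
\cite[Corollary~1.7 and Theorem~1.2]{BMOR}}]\label{thm:bmor}
Let $\gcd(b,d)=1$. The inequality
\[
 \left|\theta(Y;d,b)-\frac{Y}{\varphi(d)}\right|<0.024\,\frac{Y}{\log Y}
\]
holds if $1\le d\le10^5$ and $Y\ge10^6$. It also holds, even with $1/160$ in
place of $0.024$, if $d>10^5$ and $Y\ge\exp(0.03\sqrt d\,\log^3d)$.
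\end{cited}

Beyond these theorems, the proof needs no computer search. Small orders are
handled by the $23$ pairs of twin primes listed in \eqref{eq:ladder} and a few
smaller primes.

\subsection*{Outline}
Following the matching argument of \cite{GG}, we split off a top interval
$[a,m]$ and use induction. The main task is to find a Hamilton path of $G[a,m]$
from $a$ to $m$. This is easy if $a+m\pm1$ are twin primes, but twin primes are
not known to exist at all scales.

In Section~\ref{sec:construction} we show that five primes can replace a twin
pair. We need two nearby pairs of primes with a common gap $2h$, and one more
prime in a suitable class modulo $2h$. The value of $h$ is not prescribed. This
allows us, in Section~\ref{sec:primes}, to find the two pairs by the pigeonhole
principle. The resulting $h$ is $O(\log m)$, which is small enough for
Theorem~\ref{thm:bmor} to supply the fifth prime. Section~\ref{sec:induction}
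completes the induction.

The idea of joining zigzag paths along residue classes under a coprimality
condition, used in Lemma~\ref{lem:base}, goes back to \cite{CFG}. The rerouting
at the end of Section~\ref{sec:induction} is a rotation in the style of P\'osa
\cite{Posa}.

\section{A Hamilton path from five primes}\label{sec:construction}

Fix positive integers $h,E,R$ with
\[
 E>h,\qquad \gcd(R,h)=1.
\]
Let $T_n$ be the bipartite graph with vertices $x_0,\dots,x_{n-1}$ and
$y_0,\dots,y_{n-1}$ in which
\[
 x_iy_j\text{ is an edge}
 \quad\Longleftrightarrow\quad
 i-j\in\{-h,\ 0,\ E-h,\ E,\ R\}.
\]
For $n\le n'$, the graph $T_n$ is a subgraph of $T_{n'}$. We call the edges
$x_iy_i$ \emph{rungs}. If $0\le i\le j<n$ and $i\equiv j\pmod h$, then
\[
 S(i,j)=y_i\,x_i\,y_{i+h}\,x_{i+h}\cdots y_j\,x_j
\]
is a path in $T_n$. For $k\ge h$, put
\[
 W_k=[k-h,k-1].
\]
This is a complete system of residues modulo $h$. For $n>h$, call a Hamilton
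cycle of $T_n$ \emph{good} if it contains the rung $x_0y_0$ and all the rungs
$x_iy_i$ with $i\in W_n$.

\begin{lemma}\label{lem:base}
The graph $T_{R+h}$ has a good cycle.
\end{lemma}

\begin{proof}
For $j\in[0,h-1]$, let $j^*$ be the element of $W_{R+h}=[R,R+h-1]$ congruent
to $j$ modulo $h$. Call $S(j,j^*)$ the path of class $j\bmod h$. These $h$
paths partition the vertices of $T_{R+h}$ and contain all its rungs.

Add the edges $y_jx_{j+R}$ for $j\in[0,h-1]$. Since $j+R\in W_{R+h}$, the edge
$y_jx_{j+R}$ joins the first vertex of the path of class $j$ to the last vertex
of the path of class $j+R$. As $R$ generates $\mathbb Z/h\mathbb Z$, the result
is a single cycle through all $2(R+h)\ge4$ vertices. It contains every rung, so
it is good.
\end{proof}

The next lemma is the key step. It lengthens a good cycle by replacing each of
its last $h$ rungs with a path having the same two ends. No coprimality between
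$E$ and $h$ is needed.

\begin{lemma}\label{lem:extend}
Let $n>h$ and $e,f\in\{E-1,E\}$. If $T_n$ has a good cycle, then so does
$T_{n+e+f}$.
\end{lemma}

\begin{proof}
All congruences in this proof are modulo $h$. For $k\ge h$ and
$d\in\{E-1,E\}$ we have
\begin{equation}\label{eq:jump}
 i\in W_k,\quad j\in W_{k+d},\quad j\equiv i+E
 \quad\Longrightarrow\quad j-i\in\{E-h,E\}.
\end{equation}
Indeed, $|j-i-d|\le h-1$ gives $E-h\le j-i\le E+h-1$. The only integers in this
range that are congruent to $E$ are $E-h$ and $E$.

Put $n_1=n+e$ and $n_2=n_1+f$. Since $e,f\ge E-1\ge h$, the intervals
$W_n,W_{n_1},W_{n_2}$ are disjoint and occur in this order. Given $i\in W_n$,
define $\alpha,\gamma\in W_{n_1}$ and $\beta\in W_{n_2}$ by
\[
 \alpha\equiv i,\qquad \beta\equiv\gamma\equiv i+E.
\]
Consider the paths
\begin{align*}
 A_i&=x_i\,y_{i+h}\,x_{i+h}\cdots x_{\alpha-h}\,y_\alpha,\\
 B_i&=x_\beta\,y_\beta\,x_{\beta-h}\,y_{\beta-h}\cdots y_{\gamma+h}\,x_\gamma.
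\end{align*}
Precisely, $A_i$ is $S(i,\alpha)$ without its first and last vertices, and
$B_i$ is $S(\gamma,\beta)$ without its first vertex, read backwards.

By \eqref{eq:jump}, both $\beta-\alpha$ and $\gamma-i$ lie in $\{E-h,E\}$.
Hence $y_\alpha x_\beta$ and $x_\gamma y_i$ are edges, and the concatenation
\[
 Q_i=A_i\,B_i\,y_i
\]
is a walk in $T_{n_2}$ from $x_i$ to $y_i$. Its inner vertices are as follows,
each occurring once:
\[
\begin{array}{l|c|c|c}
 &\text{class of }j&\text{vertices }x_j&\text{vertices }y_j\\ \hline
 \text{from }A_i& j\equiv i& n\le j<n_1-h& n\le j<n_1\\
 \text{from }B_i& j\equiv i+E& n_1-h\le j<n_2& n_1\le j<n_2
\end{array}
\]
As $i$ runs through $W_n$, both $i$ and $i+E$ run once through all residue
classes. So the $Q_i$ are pairwise disjoint paths, and their inner vertices
partition $V(T_{n_2})\setminus V(T_n)$.

Take a good cycle of $T_n$ and replace the rung $x_iy_i$ by $Q_i$ for each
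$i\in W_n$. This gives a Hamilton cycle of $T_{n_2}$. It still contains
$x_0y_0$, because $0\notin W_n$. The path $Q_i$ contains the rung
$x_\beta y_\beta$, and $\beta$ runs through $W_{n_2}$ as $i$ runs through
$W_n$. Hence the new cycle is good.
\end{proof}

\begin{lemma}\label{lem:tube}
If $n\ge R+h+2(E-1)^2$, then $T_n$ has a Hamilton path from $x_0$ to $y_0$.
\end{lemma}

\begin{proof}
Since $E\ge2$, we can write
\[
 n-R-h=j(2E-2)+s,\qquad 0\le s<2E-2.
\]
The hypothesis gives $j\ge E-1$, so $s<2j$. Therefore $n-R-h$ is a sum of $2j$
terms, of which $s$ equal $E$ and the others equal $E-1$. Start from
Lemma~\ref{lem:base} and apply Lemma~\ref{lem:extend} $j$ times, using two of
these terms each time. This gives a good cycle of $T_n$. Now delete the edge
$x_0y_0$.
\end{proof}

\begin{proposition}\label{prop:five}
Let $p<q<p'<q'<r$ be odd primes with
\begin{equation}\label{eq:five}
 q-p=q'-p'=2h,\qquad \gcd\Bigl(\frac{r-q}{2},\,h\Bigr)=1.
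\end{equation}
Let $m$ be an integer with $m<q$ and $r+(q'-p)^2\le2m$, and put $a=q-m$. Then
$1\le a<m$, and $G[a,m]$ has a Hamilton path from $a$ to $m$.
\end{proposition}

\begin{proof}
We have $m<q<2m$, so $1\le a<m$. Put
\[
 E=\frac{q'-q}2,\qquad R=\frac{r-q}2,\qquad n=\frac{2m+1-q}2.
\]
Then $E-h=(p'-q)/2>0$ and $\gcd(R,h)=1$. The interval $[a,m]$ has $2n$
elements, namely
\[
 x_i=a+2i,\qquad y_i=m-2i\qquad(0\le i<n).
\]
We have $x_i+y_j=q+2(i-j)$. For $i-j=-h,\,0,\,E-h,\,E,\,R$, this sum equals
$p,\,q,\,p',\,q',\,r$, respectively. Thus $T_n$ is a spanning subgraph of
$G[a,m]$, with $x_0=a$ and $y_0=m$. Finally,
\[
 2(n-R)=2m+1-r>(q'-p)^2=4(E+h)^2\ge2h+4(E-1)^2,
\]
so Lemma~\ref{lem:tube} applies.
\end{proof}

\begin{example}
To illustrate Lemmas~\ref{lem:base} and~\ref{lem:extend}, take $h=2$, $E=3$ and
$R=1$, and label the vertices by $x_i=13+2i$ and $y_i=28-2i$. The good cycle of
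$T_3$ is $(13,24,17,26,15,28)$. One extension with $e=2$ and $f=3$ replaces the
rungs $\{24,17\}$ and $\{26,15\}$ and gives
\[
 (13,24,19,18,23,14,27,20,17,26,21,16,25,22,15,28).
\]
This is a Hamilton cycle of $G[13,28]$ with all sums in $\{37,41,43,47\}$.
\end{example}

\section{Finding the five primes}\label{sec:primes}

\begin{proposition}\label{prop:exist}
For every real $X\ge10^6$ there are primes
\[
 X<p<q<p'<q'<r\le\frac{4X}3
\]
that satisfy \eqref{eq:five} for some $h\ge1$ and have $(q'-p)^2\le X/3$.
\end{proposition}

\begin{proof}
Put $L=\log X$ and $k=\lfloor2.4L\rfloor$. Then $L>13.8$ and $k\ge2.3L$. The
function $(\log X)^4/X$ decreases for $X>e^4$ and is less than $0.0365$ at
$X=10^6$. Hence
\begin{equation}\label{eq:k}
 \Bigl(\frac{k^2}2\Bigr)^2\le8.3L^4<\frac X3,
 \qquad\text{and so}\qquad
 \frac{k^2}2<\sqrt X\le0.001X.
\end{equation}

\smallskip\noindent
\emph{Step 1: primes in progressions to moduli at most $k$.}
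Let $1\le d\le k$ and $\gcd(b,d)=1$. We claim that Theorem~\ref{thm:bmor}
applies for all $Y\ge X$. This is clear if $d\le10^5$. The function
$(\log d)^3/\sqrt d$ decreases for $d>e^6$ and is less than $5$ at $d=10^5$.
So if $d>10^5$, then
\[
 0.03\sqrt d\,\log^3d<0.15d\le0.36L<\log X,
\]
which proves the claim. Since $0.024\cdot\frac83=0.064$, it follows that
\begin{equation}\label{eq:ap}
 \theta(Z;d,b)-\theta(Y;d,b)>\frac{Z-Y}{\varphi(d)}-0.064\,\frac XL
 \qquad\Bigl(X\le Y<Z\le\frac{4X}3\Bigr).
\end{equation}

\smallskip\noindent
\emph{Step 2: a short run of consecutive primes.}
Let $\ell_0<\dots<\ell_{N-1}$ be the primes in $(X,7X/6]$. We have
$\log(7X/6)<1.012L$, so \eqref{eq:ap} with $d=1$ gives
\[
 1.012\,LN>\frac X6-\frac{0.064X}{13.8}>0.162X.
\]
Hence $N>0.16X/L$.

Put $J=\lfloor(N-1)/k\rfloor$, so that $J\ge N/k-1$. Suppose that
$\ell_{(j+1)k}-\ell_{jk}>k^2/2$ for all $0\le j<J$. Summing over $j$ and using
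\eqref{eq:k}, we get
\[
 \frac X6\ge\frac{Jk^2}2\ge\frac{Nk}2-\frac{k^2}2>0.184X-0.001X,
\]
which is false. So $(X,7X/6]$ contains a run of $k+1$ consecutive primes whose
$k$ gaps have sum at most $k^2/2$.

\smallskip\noindent
\emph{Step 3: two disjoint pairs with the same small gap.}
List these gaps by size as $g_1\le\dots\le g_k$. They are positive even
integers. Their sum is less than $1+2+\dots+k$, so $g_i\le i-1$ for some $i$.
The $i$ numbers $g_1,\dots,g_i$ then take at most $(i-1)/2$ distinct values.
Hence some value $2h<k$ occurs at least three times among the gaps of the run.

Let $(p,q)$ and $(p',q')$ be the first and the third pair of consecutive primes
in the run with gap $2h$. Then
\[
 X<p<q<p'<q'\le\frac{7X}6,\qquad q-p=q'-p'=2h.
\]
Also $q'-p\le k^2/2$, so $(q'-p)^2\le X/3$ by \eqref{eq:k}.

\smallskip\noindent
\emph{Step 4: the fifth prime.}
By the Chinese remainder theorem there is an odd integer $\rho$ such that
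\[
 \rho\not\equiv0\pmod\ell\qquad\text{and}\qquad q+2\rho\not\equiv0\pmod\ell
\]
for every odd prime $\ell$ dividing $h$. Indeed, at most two of the $\ell\ge3$
classes modulo $\ell$ are excluded. Then $\gcd(\rho,h)=1$, and the odd number
$b=q+2\rho$ is coprime to $2h$.

Since $\varphi(2h)\le h\le1.2L$, the estimate \eqref{eq:ap} with $d=2h$ gives
\[
 \theta\Bigl(\frac{4X}3;2h,b\Bigr)-\theta\Bigl(\frac{7X}6;2h,b\Bigr)
 >\Bigl(\frac1{7.2}-0.064\Bigr)\frac XL>0.
\]
So there is a prime $r\in(7X/6,4X/3]$ with $r\equiv b\pmod{2h}$. It satisfies
$r>q'$ and $(r-q)/2\equiv\rho\pmod h$. Thus \eqref{eq:five} holds.
\end{proof}

\section{The induction}\label{sec:induction}

We say that $m$ \emph{reduces to} $a$ if $2\le a<m$ and the following two
conditions hold.
\begin{enumerate}
\item[(P)] The graph $G[a,m]$ has a Hamilton path from $a$ to $m$.
\item[(N)] For every even $w$ with $a<w\le m$, there is an odd $z$ with
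$1\le z<a$ such that $w+z$ is prime.
\end{enumerate}

\begin{lemma}\label{lem:N}
Condition \textup{(N)} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $a\ge4$ and $m\le23$;
\item[(ii)] $a\ge6$ and $a\ge m/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every even $w$ with $2\le w\le22$, one of $w+1$ and $w+3$ is prime. This
proves (i), and it covers $w\le22$ in (ii). For $w=24$ take $z=5$. For even $w$
with $26\le w\le m$, Theorem~\ref{thm:nagura} gives a prime $w+z$ with
$0<z<w/5\le a$, and this $z$ is odd.
\end{proof}

For small $m$ we obtain (P) from the familiar twin-prime zigzag.

\begin{lemma}\label{lem:twin}
Suppose that $t-1$ and $t+1$ are prime and that $t/2<m<t$. Then \textup{(P)}
holds with $a=t-m$.
\end{lemma}

\begin{proof}
We have $1\le a<m$. Since $t$ is even, $a\equiv m\pmod2$. Interleave the
increasing sequence $a,a+2,\dots,m$ with the decreasing sequence
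$m-1,m-3,\dots,a+1$. The result is the ordering
\[
 a,\ m-1,\ a+2,\ m-3,\ \dots,\ a+1,\ m
\]
of $[a,m]$. Its adjacent sums are alternately $t-1$ and $t+1$.
\end{proof}

\begin{proposition}\label{prop:reduce}
Every integer $m\ge6$ reduces to some $a$.
\end{proposition}

\begin{proof}
\emph{Case 1: $6\le m\le21$.}
For $m\in\{6,7,9,15\}$ the number $2m-1$ is prime, so (P) holds with $a=m-1$.
For the other values apply Lemma~\ref{lem:twin}, with $t=12$ if $m=8$, with
$t=18$ if $10\le m\le14$, and with $t=30$ if $16\le m\le21$. In each case
$a\ge4$, so (N) holds by Lemma~\ref{lem:N}(i).

\smallskip\noindent
\emph{Case 2: $m\ge22$ and $6m/5<10^6$.}
For each number $t$ in the list
\begin{equation}\label{eq:ladder}
\begin{gathered}
 42,\ 60,\ 72,\ 108,\ 180,\ 270,\ 420,\ 618,\ 1020,\ 1608,\\
 2658,\ 4338,\ 7128,\ 11700,\ 19422,\ 31722,\ 51342,\\
 82722,\ 135462,\ 225342,\ 375252,\ 607302,\ 1000038,
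\end{gathered}
\end{equation}
both $t-1$ and $t+1$ are prime. Each entry after the first is at most $5/3$
times the preceding one.

Let $t$ be the smallest entry with $t\ge6m/5$. We claim that $t<2m$. If $t=42$,
this follows from $m\ge22$. Otherwise the preceding entry is less than $6m/5$,
so $t<\frac53\cdot\frac{6m}5=2m$. Lemma~\ref{lem:twin} therefore gives (P) with
$a=t-m$. From $t\ge6m/5$ we get both $a\ge m/5$ and $a\ge t/6\ge7$. So (N)
holds by Lemma~\ref{lem:N}(ii).

\smallskip\noindent
\emph{Case 3: $6m/5\ge10^6$.}
Apply Proposition~\ref{prop:exist} with $X=6m/5$. The resulting primes satisfy
$q>X>m$ and
\[
 r+(q'-p)^2\le\frac{4X}3+\frac X3=2m.
\]
Proposition~\ref{prop:five} gives (P) with $a=q-m<m$. Since $a>m/5>6$,
condition (N) holds by Lemma~\ref{lem:N}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use strong induction on $m$. For $2\le m\le5$ the required paths are
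\[
 (1,2),\quad(1,2,3),\quad(1,2,3,4),\quad(3,2,1,4),\quad
 (1,4,3,2,5),\quad(3,4,1,2,5).
\]

Let $m\ge6$, and let $u$ be odd with $1\le u<m$. By
Proposition~\ref{prop:reduce}, $m$ reduces to some $a$ with $2\le a<m$. Let
\[
 a=v_1,\ v_2,\ \dots,\ v_s=m
\]
be a Hamilton path of $G[a,m]$. The sets $[1,a]$ and $[a,m]$ cover $[1,m]$ and
meet only in $a$.

Suppose that $u<a$. By induction, $G_a$ has a Hamilton path from $u$ to $a$.
Continuing it with $v_2,\dots,v_s$ gives a Hamilton path of $G_m$ from $u$
to $m$.

Suppose that $u\ge a$. Then $u=v_j$ for some $j<s$. Since $u$ is odd, $v_{j+1}$
is even, and $a<v_{j+1}\le m$. By (N) there is an odd $z$ with $1\le z<a$ such
that $z+v_{j+1}$ is prime. By induction, $G_a$ has a Hamilton path from $z$ to
$a$. Write it backwards as $a=z_1,z_2,\dots,z_a=z$. Then
\[
 v_j,\ v_{j-1},\ \dots,\ v_1,\ z_2,\ \dots,\ z_a,\ v_{j+1},\ \dots,\ v_s
\]
is a Hamilton path of $G_m$ from $u$ to $m$.
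\end{proof}

\begin{thebibliography}{99}

\bibitem{BMOR}
M.~A. Bennett, G.~Martin, K.~O'Bryant and A.~Rechnitzer,
\emph{Explicit bounds for primes in arithmetic progressions},
Illinois J. Math. \textbf{62} (2018), 427--532; arXiv:1802.00085.

\bibitem{CFG}
H.-B. Chen, H.-L. Fu and J.-Y. Guo,
\emph{Hamiltonicity in prime sum graphs},
Graphs Combin. \textbf{37} (2021), 209--219.

\bibitem{Filz}
A.~Filz, \emph{Problem 1046}, J. Recreational Math. \textbf{14} (1982), 64.

\bibitem{GG}
L.~E. Greenfield and S.~J. Greenfield,
\emph{Some problems of combinatorial number theory related to Bertrand's
postulate}, J. Integer Seq. \textbf{1} (1998), Article 98.1.2.

\bibitem{Guy}
R.~K. Guy, \emph{Unsolved Problems in Number Theory}, 3rd ed., Springer, 2004.

\bibitem{Kenney}
M.~J. Kenney, \emph{Student Math Notes}, NCTM News Bulletin, November 1986.
See also OEIS sequences A036440 and A051237.

\bibitem{Nagura}
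J.~Nagura, \emph{On the interval containing at least one prime number},
Proc. Japan Acad. \textbf{28} (1952), 177--181.

\bibitem{Posa}
L.~P\'osa, \emph{Hamiltonian circuits in random graphs},
Discrete Math. \textbf{14} (1976), 359--364.

\bibitem{SLZ}
W.~Shang, B.~Li and S.~Zhang, \emph{An infinite version of prime circles},
Graphs Combin. \textbf{41} (2025), Article 112.

\bibitem{She}
Y.-F. She, \emph{Hamiltonicity in graphs defined by primes and primitive
elements}, arXiv:2609.19114 (2026).

\end{thebibliography}

\end{document}
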